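\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title[Convergence Rates without Convexity]
{Algebraic Convergence Rates for Typical Nonconvex Hamilton--Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $H$ be a continuous coercive Hamiltonian on a closed connected
$n$-manifold $M$. We assume no convexity, no smoothness and nothing about
the dynamics. For a prevalent potential $V\in C^k(M)$ we prove a
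quantitative comparison principle for the critical equation, with any
H\"older exponent $\alpha<1/(k+2n+2)$. It follows that the solutions of
\[
 \lambda u_\lambda+H(x,Du_\lambda)+V(x)=c(V)\qquad\text{in }M,
\]
normalized at a point, converge at the rate $O(\lambda^\alpha)$. We also
show that, after a prevalent reparametrization of the values of $H+V$, every
solution of the evolution equation with Lipschitz initial datum converges at
an algebraic rate as $t\to\infty$. The normalization in the discounted
problem cannot be removed. For any prescribed modulus we construct a
quasiconvex Hamiltonian on the circle and an open set of potentials on which
$u_\lambda$ never converges at that rate, and on a residual subset of which
it does not converge at all.
\end{abstract}

\maketitle

\section{Introduction}

Two limits are commonly used to solve the cell problem of Lions,
Papanicolaou and Varadhan \cite{LPV}. Given a Hamiltonian $H$ and a potential
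$V$, let $c(V)$ be the critical value of $H+V$. The cell problem is
\begin{equation*}\tag{E$_0$}\label{e0}
 H(x,Du)+V(x)=c(V)\qquad\text{in }M.
\end{equation*}
One can either let $\lambda\to0^+$ in
\begin{equation*}\tag{E$_\lambda$}\label{el}
 \lambda u_\lambda+H(x,Du_\lambda)+V(x)=c(V)\qquad\text{in }M,
\end{equation*}
or let $t\to\infty$ in the associated evolution equation. In both cases one
asks whether the approximation converges, and how fast.

For convex Hamiltonians, convergence of $u_\lambda$ was proved in \cite{DFIZ}
and \cite{MT}; see also \cite{IMT}. Under strict convexity, large-time
convergence was proved in \cite{Fathi,DS}. Without convexity, the vanishing
discount limit exists for strictly quasiconvex Hamiltonians and for some
one-dimensional double wells \cite{GMT}, but not in general \cite{Ziliotto}.
The large-time limit exists under structure conditions that replace strict
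convexity \cite{BS,BIM}, and it too can fail to exist.

The known rates rely on convexity and on precise information about the
minimizing orbits. Error estimates for \eqref{el} under dynamical hypotheses
were given in \cite{MitakeSoga}. Ni \cite{Ni} proved the sharp rates
$O(\lambda)$ and $O(\lambda|\log\lambda|)$ for Tonelli Hamiltonians whose
Aubry set consists of finitely many hyperbolic equilibria and periodic
orbits. He showed that without hyperbolicity the convergence can be
arbitrarily slow, and he observed that Ma\~n\'e's conjecture would make the
linear rate generic. That conjecture was proved on surfaces, in the $C^2$
topology, in \cite{Contreras}. For the large-time rate in the presence of
hyperbolic periodic orbits, see \cite{ChenZhu}. Since no rate holds for every
Hamiltonian, the natural question is whether a typical one has a rate.

\smallskip

We study this question without convexity, so that neither a Lagrangian nor
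minimizing measures are available. Let $M$ be a closed connected Riemannian
manifold of dimension $n$. Our only hypothesis is
\begin{itemize}
\item[(A)] $H\in C(T^*M)$, and $H(x,p)\to+\infty$ as $|p|\to\infty$,
uniformly in $x$.
\end{itemize}
``Typical'' is meant in the sense of \cite{HSY}. A subset of a Banach space
$X$ is \emph{shy} if it lies in a Borel set all of whose translates are null
for one compactly supported probability measure on $X$. The complement of a
shy set is \emph{prevalent}. Prevalent sets are dense, and in finite
dimension they are the sets of full Lebesgue measure. We write
$\osc f=\max f-\min f$.

Our first result is a comparison principle for approximate solutions, that
is, for pairs $(v,w)$ satisfying
\begin{equation}\label{eq:approx}
 H(x,Dv)+V\le c(V)+\varepsilon,\qquad H(x,Dw)+V\ge c(V)-\varepsilon
\end{equation}
in the viscosity sense.

\begin{theorem}\label{thm:comparison}
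Assume {\rm(A)}. Let $k\ge0$ be an integer and $0<\alpha<1/(k+2n+2)$. For a
prevalent $V\in C^k(M)$, the function $c:C(M)\to\R$ is G\^ateaux
differentiable at $V$, its derivative is a probability measure $\mu$ on $M$,
and the following holds. For every $K$ there is $C>0$ such that
\begin{equation}\label{eq:comparison}
 \max_M(v-w)\le\int_M(v-w)\,\dd\mu+C\varepsilon^\alpha
\end{equation}
for all $\varepsilon\ge0$ and all $K$-Lipschitz $v,w$ satisfying
\eqref{eq:approx}.
\end{theorem}

For Tonelli Hamiltonians, $\mu$ is the projected Mather measure. In the
convex case, comparison of exact solutions through Mather measures is known;
see \cite{MTunique}. Taking $\varepsilon=0$ in \eqref{eq:comparison} shows
that \eqref{e0} has exactly one solution $u_0$ with $\int_Mu_0\,\dd\mu=0$.

\begin{theorem}\label{thm:discount}
Let $V$ satisfy the conclusion of Theorem~\ref{thm:comparison}. Then there is
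$C>0$ such that, for $0<\lambda\le1$,
\begin{equation}\label{eq:discount}
 \left\|u_\lambda-u_0+\frac{c(V+\lambda u_0)-c(V)}{\lambda}\right\|_\infty
 \le\osc(u_\lambda-u_0)\le C\lambda^\alpha.
\end{equation}
In particular $u_\lambda\to u_0$, and $u_\lambda-u_\lambda(x_0)$ converges
at the rate $O(\lambda^\alpha)$ for every $x_0\in M$.
\end{theorem}

For the evolution equation, perturbing the potential is not enough. Take
$H=|p+2|$ on $\T=\R/\mathbb Z$, and let $\|V\|_\infty\le1/2$. If
$w'=\int_\T V-V$ and $f$ is periodic with $|f'|\le1$, then
$w(x)+f(x-t)-c(V)t$ solves $u_t+H+V=0$. We therefore also reparametrize the
values of the Hamiltonian, and consider
\begin{equation*}\tag{E$_\psi$}\label{et}
 u_t+(\mathrm{id}+\psi)\bigl(H(x,Du)+V(x)\bigr)=0\quad\text{in }M\times(0,\infty),
 \qquad u(\cdot,0)=g.
\end{equation*}
Here $\psi\in C_b^k(\R)$ is \emph{admissible}, meaning that
$\|\psi'\|_\infty\le1/2$. The reparametrization leaves the stationary
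solutions unchanged, and the critical value becomes $c_\psi=c(V)+\psi(c(V))$.

\begin{theorem}\label{thm:time}
Let $V$ satisfy the conclusion of Theorem~\ref{thm:comparison} with exponent
$\alpha$. Let $k\ge1$ be an integer and $0<\beta<1/(k(n+1+1/\alpha))$. For all
admissible $\psi$ outside a shy subset of $C_b^k(\R)$, the following holds.
For every $K_0$ there is $C>0$ such that, for every $K_0$-Lipschitz $g$, the
solution of \eqref{et} satisfies
\[
 \|u(\cdot,t)+c_\psi t-u_0-\kappa(g)\|_\infty\le Ct^{-\beta}
 \qquad\text{for all }t>0,
\]
where $\kappa(g)$ is a constant.
\end{theorem}

Thus, for prevalent $V$ and $\psi$ of class $C^k$, every exponent
$\beta<1/(k(k+3n+3))$ is attained. To our knowledge, no rate was known in
either limit for nonconvex Hamiltonians of this generality.

\smallskip

The proofs have three steps.
\smallskip

\noindent{\it Step 1.} We raise the potential on a ball of radius $r$. If the
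critical value increases by more than $2\varepsilon$, then every approximate
subsolution before the change lies below every approximate supersolution
after it, up to a constant and an error $O(r)$. This ordering shows that
comparison at the center of the ball fails only for a set of critical values
of measure $O(\varepsilon r^{-n-1})$; see Lemma~\ref{lem:line}.
\smallskip

\noindent{\it Step 2.} We use the critical value itself as the variable of
integration. The Jacobian is the $\mu$-mass of the bump, and these masses
add up to one over a partition of unity. This gives \eqref{eq:comparison},
and Theorem~\ref{thm:discount} follows.
\smallskip

\noindent{\it Step 3.} Suppose that two solutions of \eqref{et}, for two
different $\psi$, start close together and both keep an oscillation of size
$d$ for a long time. Lemmas~\ref{lem:window} and~\ref{lem:clocks} force the
two reparametrizations to be close at every small positive energy. We can
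test as many independent energies as we wish, at a polynomial cost in time.
With more than $Cd^{-n}$ of them, the resulting small probability outweighs
the number $\exp(Cd^{-n})$ of possible initial profiles.
\smallskip

Some ingredients have antecedents. Perturbation by potentials goes back to
Ma\~n\'e \cite{Mane}. For zero-sum games with finitely many states, generic
uniqueness of the bias was proved in \cite{AGH,Hochart}. The latter paper uses
accretivity, which plays the role of our Lemma~\ref{lem:contact}. Varying one
random weight at a time is standard in smoothed analysis, and was applied to
finite deterministic games in \cite{LS}. Lemma~\ref{lem:derivative} is an
instance of the infinite-dimensional Rademacher theorem \cite{Aronszajn}.
Comparing a solution at two different times is a central device of
\cite{BS,BIM}.

\smallskip

By \eqref{eq:discount}, the only part of $u_\lambda-u_0$ that may be slow is
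one number, a difference quotient of $c$. Our last result shows that this
number obeys no rate, even for typical potentials.

\begin{theorem}\label{thm:example}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0^+)=0$,
and let $\mathcal U=\{V\in C^1(\T):\|V'\|_\infty<1/2\}$. There is a Lipschitz,
coercive, quasiconvex Hamiltonian $H(x,p)=h(p)+\sigma(x)$ on $T^*\T$ with the
following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $V\in\mathcal U\cap C^2(\T)$ and every $u\in C(\T)$,
\[
 \limsup_{\lambda\to0^+}\frac{\|u_\lambda-u\|_\infty}{\omega(\lambda)}=\infty.
\]
\item For each $k\ge1$, the family $u_\lambda$ diverges for all $V$ in a
residual subset of $\mathcal U\cap C^k(\T)$.
\end{enumerate}
\end{theorem}

So prevalence cannot be replaced by Baire genericity in
Theorem~\ref{thm:discount}, and the divergence found in \cite{Ziliotto} can be
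generic on an open set. We do not claim that the exponents $\alpha$ and
$\beta$ are optimal, and they tend to zero as $k\to\infty$. The example is
only Lipschitz. Whether the additive constant typically has a rate for smooth
nonconvex $H$ is left open.

\subsection*{Organization of the paper} Section~\ref{sec:prelim} collects the
comparison arguments used throughout. Theorems~\ref{thm:comparison}
and~\ref{thm:discount} are proved in Section~\ref{sec:comparison}, which also
contains a rate for the vanishing viscosity limit. Section~\ref{sec:time}
proves Theorem~\ref{thm:time}, and Section~\ref{sec:example} proves
Theorem~\ref{thm:example}.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Standard facts}

All equations are understood in the viscosity sense. We use the following
classical consequences of (A), none of which needs convexity; see
\cite{LPV,Barles,Tran}.

A continuous subsolution of $H(x,Du)\le a$ is Lipschitz, with constant at
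most $\sup\{|p|:H(x,p)\le a\}$. For $V\in C(M)$, the number $c(V)$ is the only
constant for which \eqref{e0} is solvable. Equation \eqref{el} satisfies the
comparison principle and has a unique solution. The same is true of the
Cauchy problem $u_t+H(x,Du)=0$ with $K_0$-Lipschitz datum, and its solution
satisfies $|u_t|\le\max_{|p|\le K_0}|H|$. Subsolutions and supersolutions
are stable under uniform limits.

If $u$ solves \eqref{e0}, then $u-\max u$ and $u-\min u$ are a subsolution and
a supersolution of \eqref{el}. Hence $\|u_\lambda\|_\infty\le\osc u$, and the
family $\{u_\lambda:0<\lambda\le1\}$ is equi-Lipschitz.

\subsection{Contact points}

\begin{lemma}\label{lem:contact}
Let $F,G\in C(T^*M)$. Let $v,w\in C(M\times(0,\infty))$ satisfy
$v_s+F(x,Dv)\le0$ and $w_t+G(x,Dw)\ge0$, with $v$ uniformly Lipschitz in $x$.
Suppose that $v(x,s)-w(x,t)-B(s,t)$ has a local maximum at $(x_0,s_0,t_0)$,
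where $B$ is $C^1$ near $(s_0,t_0)$. Then there is $p\in T^*_{x_0}M$ such that
\[
 B_s(s_0,t_0)+F(x_0,p)\le0\le-B_t(s_0,t_0)+G(x_0,p).
\]
\end{lemma}

\begin{proof}
In a chart, maximize
\[
 v(x,s)-w(y,t)-B(s,t)-\frac{|x-y|^2}{2\eta}-|x-x_0|^2-|s-s_0|^2-|t-t_0|^2
\]
over a small compact neighborhood of $(x_0,x_0,s_0,t_0)$. The maximum points
$(x,y,s,t)$ converge to this point as $\eta\to0$. The covectors
$p_\eta=(x-y)/\eta$ are bounded because $v$ is Lipschitz in $x$. The two
viscosity inequalities are
\[
 B_s+2(s-s_0)+F\bigl(x,p_\eta+2(x-x_0)\bigr)\le0\le-B_t-2(t-t_0)+G(y,p_\eta).
\]
Let $p$ be a limit point of $p_\eta$.
\end{proof}

With $B=0$ the lemma applies to stationary inequalities. In particular, if
$H+V\le a$ has a subsolution then $c(V)\le a$, and if $H+V\ge a$ has a
supersolution then $c(V)\ge a$. Therefore
\begin{equation}\label{eq:c-monotone}
 \min_M(W-V)\le c(W)-c(V)\le\max_M(W-V)\qquad\text{for }V,W\in C(M).
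\end{equation}
Equation \eqref{el} says that $c(V+\lambda u_\lambda)=c(V)$. Combining this
with \eqref{eq:c-monotone}, we get, for every $f\in C(M)$,
\begin{equation}\label{eq:quotient}
 \min_M(u_\lambda-f)\le-\frac{c(V+\lambda f)-c(V)}{\lambda}\le\max_M(u_\lambda-f).
\end{equation}

\section{The comparison principle and the discounted problem}\label{sec:comparison}

\subsection{A random potential}

For $j\ge1$ put $r_j=2^{-j}$. Choose points $z_{j,i}$ and a smooth partition
of unity $\varphi_{j,i}\ge0$, $1\le i\le N_j$, such that
$\operatorname{supp}\varphi_{j,i}\subset B(z_{j,i},r_j)$ and
\[
 N_j\le Cr_j^{-n},\qquad
 \Bigl\|\sum_it_i\varphi_{j,i}\Bigr\|_{C^k}\le Cr_j^{-k}\max_i|t_i|
 \quad\text{for all }t_i\in\R.
\]
Such partitions are obtained from bumps of bounded overlap. The functions
$\varphi_{j,i}$ span a dense subspace of $C(M)$.

Set $a_j=j^{-2}r_j^k$, and let $\xi_{j,i}$ be independent and uniformly
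distributed on $[-a_j,a_j]$. Fix $V_0\in C^k(M)$ and put
\begin{equation}\label{eq:randomV}
 V=V_0+\sum_{j\ge1}\sum_{i=1}^{N_j}\xi_{j,i}\varphi_{j,i}.
\end{equation}
The sum over $j$ converges in $C^k$, uniformly in the coefficients. Hence the
law of $V-V_0$ has compact support in $C^k(M)$, and it does not depend on
$V_0$. To prove prevalence it suffices to find a Borel set of good potentials
which has probability one for every $V_0$.

\begin{lemma}\label{lem:derivative}
There is a Borel set $\mathcal D\subset C(M)$, containing \eqref{eq:randomV}
almost surely, such that for each $V\in\mathcal D$ there is a probability
measure $\mu_V$ with
\[
 \lim_{t\to0}\frac{c(V+tf)-c(V)}t=\int_Mf\,\dd\mu_V
 \qquad\text{for every }f\in C(M).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D_J$ be the set of $V$ for which
\[
 (t_{j,i})_{j\le J}\longmapsto c\Bigl(V+\sum_{j\le J}\sum_it_{j,i}\varphi_{j,i}\Bigr)
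\]
is differentiable at the origin. This map is Lipschitz by
\eqref{eq:c-monotone}, and $\mathcal D_J$ is Borel because $c$ is continuous.
Conditioning on the coefficients with $j>J$ and using Rademacher's theorem,
we see that $\mathcal D_J$ has probability one.

Let $\mathcal D=\bigcap_J\mathcal D_J$. For $V\in\mathcal D$, the limit exists
and is linear on the span of the $\varphi_{j,i}$. The difference quotients
are $1$-Lipschitz in $f$, so the limit exists and is linear on $C(M)$. By
\eqref{eq:c-monotone} it lies between $\min f$ and $\max f$. It is therefore
given by a probability measure.
\end{proof}

\subsection{Perturbation by one bump}

For $z\in M$ and $r,\varepsilon,K>0$, let $\mathcal B(z,r,\varepsilon,K)$ be
the set of $V\in C(M)$ for which some $K$-Lipschitz functions $v,w$ satisfy
\eqref{eq:approx} and
\[
 \max_M(v-w)\ge(v-w)(z)+5Kr.
\]
We may always normalize $v(z)=w(z)=0$. By the Arzel\`a--Ascoli theorem,
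stability and the continuity of $c$, this set is closed.

\begin{lemma}\label{lem:line}
Let $0<r\le1$, and let $\varphi\ge0$ be continuous and supported in $B(z,r)$.
For $W\in C(M)$ put
\[
 \gamma(s)=c(W+s\varphi),\qquad
 S=\{s\in\R:W+s\varphi\in\mathcal B(z,r,\varepsilon,K)\}.
\]
Then
\[
 \int_S\gamma'(s)\,\dd s\le C\varepsilon r^{-n-1},
\]
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Fix an $r$-net of $M$ with at most $Cr^{-n}$ points. For $s\in S$ choose a
pair $(v_s,w_s)$ as in the definition of $\mathcal B$, with
$v_s(z)=w_s(z)=0$. Since $v_s-w_s$ is $2K$-Lipschitz, there is a point $y(s)$
of the net such that
\begin{equation}\label{eq:gap}
 v_s(y(s))\ge w_s(y(s))+3Kr.
\end{equation}

Let $s,t\in S$ satisfy $\gamma(t)-\gamma(s)>2\varepsilon$, and let $x$ be a
maximum point of $v_s-w_t$. Lemma~\ref{lem:contact} gives $p$ with
\[
 H(x,p)+W(x)+s\varphi(x)\le\gamma(s)+\varepsilon,\qquad
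 H(x,p)+W(x)+t\varphi(x)\ge\gamma(t)-\varepsilon.
\]
Subtracting, we get $(t-s)\varphi(x)>0$, so $x\in B(z,r)$. As $v_s-w_t$
vanishes at $z$, this yields
\begin{equation}\label{eq:order}
 v_s\le w_t+2Kr\qquad\text{on }M.
\end{equation}
If moreover $y(s)=y(t)=y$, then \eqref{eq:gap} and \eqref{eq:order} give
\[
 w_t(y)\ge w_s(y)+Kr.
\]

Consider now a subset of $S$ whose images under $\gamma$ are pairwise more
than $2\varepsilon$ apart. Since $|w_s(y)|\le K\diam M$, at most
$1+2\diam M/r$ of its elements share the same point $y$. The subset thus has
at most $Cr^{-n-1}$ elements. Taking a maximal one, we cover $\gamma(S)$ by
$Cr^{-n-1}$ intervals of length $4\varepsilon$. Finally, $\gamma$ is
nondecreasing and Lipschitz by \eqref{eq:c-monotone}, so
$\int_S\gamma'=|\gamma(S)|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}

Fix an integer $K\ge1$. Put
\[
 \varepsilon_j=j^{-4}r_j^{k+2n+2},\qquad
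 \mathcal B_{j,i}=\mathcal B(z_{j,i},r_j,\varepsilon_j,K),
\]
and define a Borel function on $\mathcal D$ by
\[
 X_j(V)=\sum_{i=1}^{N_j}\mathbf 1_{\mathcal B_{j,i}}(V)\int_M\varphi_{j,i}\,\dd\mu_V.
\]
Let $V$ be given by \eqref{eq:randomV}. Almost surely,
$\int\varphi_{j,i}\,\dd\mu_V$ is the partial derivative of $c(V)$ with respect
to $\xi_{j,i}$. In the $i$th term, condition on all the other coefficients
and apply Lemma~\ref{lem:line}. We obtain
\[
 \mathbb EX_j\le N_j\,\frac{C\varepsilon_jr_j^{-n-1}}{2a_j}\le Cj^{-2}r_j.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely, for
every integer $K$,
\begin{equation}\label{eq:Xj}
 X_j(V)\le r_j\qquad\text{for all large }j.
\end{equation}
The set of $V\in\mathcal D\cap C^k(M)$ with this property is Borel, and hence
prevalent.

Let $V$ belong to this set, and write $\mu=\mu_V$. Let $v,w$ be $K$-Lipschitz
and satisfy \eqref{eq:approx} with $\varepsilon\le\varepsilon_j$. If
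$V\notin\mathcal B_{j,i}$, then
\[
 \max_M(v-w)\le(v-w)(z_{j,i})+5Kr_j\le(v-w)(x)+7Kr_j
 \qquad\text{for }x\in\operatorname{supp}\varphi_{j,i}.
\]
For the other indices we use $\max(v-w)\le(v-w)(x)+2K\diam M$. Integrate
against $\varphi_{j,i}\,\dd\mu$ and sum over $i$. For large $j$,
\eqref{eq:Xj} gives
\[
 \max_M(v-w)\le\int_M(v-w)\,\dd\mu+(7+2\diam M)Kr_j.
\]
If $\varepsilon_{j+1}<\varepsilon\le\varepsilon_j$, then
$r_j\le C\varepsilon^\alpha$, because $\alpha(k+2n+2)<1$. This proves
\eqref{eq:comparison} for small $\varepsilon>0$, and for $\varepsilon=0$ by
letting $j\to\infty$. For $\varepsilon$ bounded away from zero it holds after
enlarging $C$, since $\osc(v-w)\le2K\diam M$.\qed

\subsection{Proof of Theorem~\ref{thm:discount}}

The functions $u_\lambda$ are equi-Lipschitz, and satisfy both inequalities in
\eqref{eq:approx} with $\varepsilon=\lambda\osc u_0$. Apply
\eqref{eq:comparison} to $(u_\lambda,u_0)$ and to $(u_0,u_\lambda)$, and add
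the results. The integrals cancel, and
$\osc(u_\lambda-u_0)\le C\lambda^\alpha$. The first inequality in
\eqref{eq:discount} is \eqref{eq:quotient} with $f=u_0$. The difference
quotient there tends to $\int u_0\,\dd\mu=0$, so $u_\lambda\to u_0$.\qed

\smallskip

The same argument gives a rate for the viscous approximation.

\begin{corollary}
Let $M=\T^n$, let $H$ be locally Lipschitz, and let $V$ be Lipschitz and
satisfy the conclusion of Theorem~\ref{thm:comparison}. If
\[
 -\varepsilon\Delta v_\varepsilon+H(x,Dv_\varepsilon)+V=c_\varepsilon,
 \qquad0<\varepsilon\le1,
\]
and the $v_\varepsilon$ are equi-Lipschitz, then
$\osc(v_\varepsilon-u_0)\le C\varepsilon^{\alpha/2}$.
\end{corollary}

\begin{proof}
Put $\eta=\sqrt\varepsilon$. Let $v^+$ and $v^-$ be the sup- and
inf-convolutions of $v_\varepsilon$ with kernel $|x-y|^2/(2\eta)$. They are
equi-Lipschitz and within $C\eta$ of $v_\varepsilon$. The extremum is attained
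with $|x-y|\le C\eta$, and the kernel has Laplacian $n/\eta$. Hence
\[
 H(x,Dv^+)+V\le c_\varepsilon+C\eta,\qquad H(x,Dv^-)+V\ge c_\varepsilon-C\eta.
\]
In particular $|c_\varepsilon-c(V)|\le C\eta$. Apply \eqref{eq:comparison} to
$(v^+,u_0)$ and to $(u_0,v^-)$, and add.
\end{proof}

\section{The large-time rate}\label{sec:time}

In this section $V$ is fixed and satisfies \eqref{eq:comparison}. Put
$c=c(V)$, write $H$ for $H+V-c$, and write $u$ for $u+c_\psi t$. Then
\eqref{et} becomes
\begin{equation}\label{eq:evolution}
 u_t+\Psi\bigl(H(x,Du)\bigr)=0,\qquad\Psi(e)=e+\psi(c+e)-\psi(c),
\end{equation}
where $\Psi(0)=0$ and $1/2\le\Psi'\le3/2$.

Fix $K_0$. By the bound on $u_t$ and coercivity, there is $K$, independent of
the admissible $\psi$, such that $u_0$ and all solutions with $K_0$-Lipschitz
data are $K$-Lipschitz in $x$ at all times. Below, ``solution'' means a
solution of \eqref{eq:evolution} on $M\times[0,\infty)$ with this Lipschitz
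bound. Set
\[
 m^+(t)=\max_M\bigl(u(\cdot,t)-u_0\bigr),\qquad
 m^-(t)=\min_M\bigl(u(\cdot,t)-u_0\bigr).
\]
Since $u_0$ plus any constant solves \eqref{eq:evolution}, $m^+$ is
nonincreasing and $m^-$ is nondecreasing. Moreover
$m^+-m^-\le R:=2K\diam M$. We have to estimate $m^+-m^-$.

\subsection{Two deterministic estimates}

The first estimate says that, during any long time window, a solution comes
close to both of its extreme values at $\mu$-most points.

\begin{lemma}\label{lem:window}
There is $C>0$, independent of $\psi$, such that for every solution $u$ and
every interval $I=[\tau-Y,\tau+Y]\subset[0,\infty)$,
\begin{align*}
 \int_M\Bigl(\max_{s\in I}u(x,s)-u_0(x)\Bigr)\dd\mu&\ge m^+(\tau)-CY^{-\alpha},\\
 \int_M\Bigl(\min_{s\in I}u(x,s)-u_0(x)\Bigr)\dd\mu&\le m^-(\tau)+CY^{-\alpha}.
\end{align*}
\end{lemma}

\begin{proof}
Define
\[
 v(x)=\max_{s\in I}\left\{u(x,s)-(R+1)\frac{(s-\tau)^2}{Y^2}\right\}.
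\]
This function is $K$-Lipschitz, and $u(\cdot,\tau)\le v\le\max_{s\in I}u(\cdot,s)$.
The oscillation of $u(x,\cdot)$ is at most $R$, so the maximum is attained in
the interior of $I$. If $\phi$ touches $v$ from above at $x$, the subsolution
inequality for $u$ therefore gives $\Psi(H(x,D\phi(x)))\le2(R+1)/Y$. Thus
$H(x,Dv)\le4(R+1)/Y$. By \eqref{eq:comparison} for the pair $(v,u_0)$,
\[
 m^+(\tau)\le\max_M(v-u_0)\le\int_M(v-u_0)\,\dd\mu+CY^{-\alpha}.
\]
For the second inequality, add the penalty instead of subtracting it and take
the minimum over $I$. This gives $w$ with $H(x,Dw)\ge-4(R+1)/Y$, and we apply
\eqref{eq:comparison} to $(u_0,w)$.
\end{proof}

The second estimate compares two reparametrizations at two different times.
Objects associated with the second one carry a tilde.

\begin{lemma}\label{lem:clocks}
Let $u,\tilde u$ be solutions for $\Psi,\tilde\Psi$, where
$\|\tilde\Psi-\Psi\|_\infty\le b$. Put $A=\tilde m^+(0)-m^-(0)$, and suppose
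that $T>0$ satisfies
\[
 \|\tilde u(\cdot,0)-u(\cdot,0)\|_\infty+2bT\le A.
\]
Then, for every $e>0$, $x\in M$, $0\le s<T$ and $t\ge s$,
\begin{equation}\label{eq:clocks}
 \tilde u(x,s)-u(x,t)\le A+\Psi(e)t-\tilde\Psi(e)s.
\end{equation}
\end{lemma}

\begin{proof}
If $s=0$, the left side is at most $\tilde m^+(0)-m^-(t)\le A$, so
\eqref{eq:clocks} holds. If $t=s$, the comparison principle bounds the left
side by
\[
 \|\tilde u(\cdot,0)-u(\cdot,0)\|_\infty+bs\le A-bs,
\]
so \eqref{eq:clocks} holds again.

Suppose that \eqref{eq:clocks} fails somewhere. For small $\eta>0$ put
\[
 B(s,t)=A+\Psi(e)t-\tilde\Psi(e)s+\frac{\eta}{T-s}.
\]
Then $\tilde u(x,s)-u(x,t)-B(s,t)$ has a positive supremum over
$M\times\{0\le s<T,\ t\ge s\}$. The supremum is attained, because the
solutions are bounded and $\Psi(e)>0$. By the two cases above, $0<s<t$ at a
maximum point. Lemma~\ref{lem:contact} gives $p$ such that
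\[
 -\tilde\Psi(e)+\frac\eta{(T-s)^2}+\tilde\Psi(H(x,p))\le0\le-\Psi(e)+\Psi(H(x,p)).
\]
The first inequality implies $H(x,p)<e$ and the second implies $H(x,p)\ge e$,
a contradiction.
\end{proof}

\subsection{A random reparametrization}

For $j\ge1$ define
\begin{gather*}
 d_j=2^{-j},\qquad Y_j=jd_j^{-1/\alpha},\qquad\ell_j=\frac{d_j}{jY_j},\qquad q_j=jd_j^{-n},\\
 \delta_j=\frac{\ell_j}{q_j},\qquad b_j=j^{-2}\delta_j^k,\qquad T_j=\frac{d_j}{4b_j},\qquad t_j=\frac j{b_j}.
\end{gather*}
None of these numbers depends on $K_0$. At level $j$ we place $q_j$ disjoint
bumps, of width $\delta_j$ and height at most $b_j$, in the energy interval
$(0,\ell_j)$.

More precisely, fix $\theta\in C_c^\infty((0,1))$ with $0\le\theta\le1$ and
$\theta(1/2)=1$. Let $\zeta_{j,i}$ be independent and uniformly distributed on
$[0,b_j]$. For an arbitrary $\psi_0\in C_b^k(\R)$ put
\begin{equation}\label{eq:randompsi}
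 \psi(c+e)=\psi_0(c+e)+\sum_{j\ge1}\sum_{i=1}^{q_j}\zeta_{j,i}\,
 \theta\Bigl(\frac e{\delta_j}-i+1\Bigr).
\end{equation}
The sum at level $j$ has $C^k$ norm $O(j^{-2})$, so the law of $\psi-\psi_0$
has compact support in $C_b^k(\R)$. Note that $\psi(c)=\psi_0(c)$.

Call a solution \emph{stalled at level $j$} if
\[
 (m^+-m^-)(0)\ge d_j,\qquad(m^+-m^-)(0)-(m^+-m^-)(T_j)\le\frac{d_j}{64}.
\]

\begin{lemma}\label{lem:stalled}
The following holds for all $j$ larger than a number independent of $\psi_0$
and of the coefficients. Let $\psi,\tilde\psi$ be admissible functions of the
form \eqref{eq:randompsi} whose coefficients differ only at level $j$. Let
$u,\tilde u$ be corresponding solutions, both stalled at level $j$, with
$\|\tilde u(\cdot,0)-u(\cdot,0)\|_\infty\le d_j/4$. Then
\[
 |\tilde\zeta_{j,i}-\zeta_{j,i}|<\frac{b_j}2\qquad\text{for every }i.
\]
\end{lemma}

\begin{proof}
We drop the index $j$ from the parameters. By symmetry it suffices to rule out
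$\tilde\zeta_{j,i}-\zeta_{j,i}\ge b/2$. Assume this inequality, and let
$e=(i-1/2)\delta$. Then
\[
 0<e<\ell,\qquad\tilde\Psi(e)-\Psi(e)\ge\frac b2,\qquad\|\tilde\Psi-\Psi\|_\infty\le b.
\]
Also $A=\tilde m^+(0)-m^-(0)\ge3d/4=d/4+2bT$, so Lemma~\ref{lem:clocks}
applies. Since $k\ge1$, we have $b\le\ell$, and hence $T\ge jY/4$. We may
assume that $T\ge8Y$.

Apply Lemma~\ref{lem:window} to $\tilde u$ on $\tilde I=[T-4Y,T-2Y]$ and to $u$
on $I=[T-2Y,T]$. On $[0,T]$, each of $\tilde m^+$ and $m^-$ varies by at most
$d/64$. Since $Y^{-\alpha}=j^{-\alpha}d$, we obtain
\[
 \int_M\Bigl(\max_{s\in\tilde I}\tilde u(x,s)-\min_{t\in I}u(x,t)\Bigr)\dd\mu
 \ge A-\frac d{32}-2Cj^{-\alpha}d.
\]
On the other hand, for $s\in\tilde I$ and $t\in I$ we have $0\le t-s\le4Y$ and
$T/2\le s<T$. By \eqref{eq:clocks},
\begin{align*}
 \tilde u(x,s)-u(x,t)
 &\le A+\Psi(e)(t-s)-\bigl(\tilde\Psi(e)-\Psi(e)\bigr)s\\
 &\le A+6\ell Y-\frac{bT}4=A+\frac{6d}j-\frac d{16}.
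\end{align*}
The two estimates give $1/32\le6/j+2Cj^{-\alpha}$, which is false for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

Let $E_j$ be the set of admissible $\psi$ for which some solution with
$K_0$-Lipschitz datum satisfies $(m^+-m^-)(t_j)\ge d_j$. Modulo constants the
data form a compact set. By the comparison principle, solutions depend
continuously on the datum and on $\psi$. Hence $E_j$ is closed.

Let $\psi\in E_j$, and let $u$ be such a solution. For large $j$, the interval
$[0,t_j]$ contains more than $64R/d_j$ consecutive intervals of length $T_j$.
On one of them, $m^+-m^-$ decreases by at most $d_j/64$. Fix $x_0\in M$. After
a shift in time and the subtraction of a constant, we get a solution which is
stalled at level $j$ and whose initial value belongs to
\[
 \mathcal K=\{f\in C(M):f\text{ is $K$-Lipschitz},\ f(x_0)=0\}.
\]

The set $\mathcal K$ is covered by at most $\exp(C_Kd_j^{-n})$ sets of
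diameter at most $d_j/4$; see \cite{KT}. Indeed, take a net of $M$ whose mesh
is a small multiple of $d_j/K$, and round the values of $f$ on it to
multiples of $d_j/16$. Join the net by a spanning tree with edges of length
$O(d_j/K)$. Along this tree, each new rounded value has a bounded number of
possibilities.

Let $\psi$ be given by \eqref{eq:randompsi}, and condition on the coefficients
at all levels other than $j$. Fix one set of the cover. Consider the vectors
$(\zeta_{j,i})_i$ for which $\psi$ is admissible and has a stalled solution
starting in this set. By Lemma~\ref{lem:stalled}, these vectors lie in a cube
of side $b_j/2$, which has probability at most $2^{-q_j}$. Therefore
\[
 \mathbb P(\psi\in E_j)\le\exp(C_Kd_j^{-n})\,2^{-jd_j^{-n}}
 \qquad\text{for large }j.
\]
This bound is summable, and $\psi_0$ is arbitrary. By the Borel--Cantelli
lemma, the union of the sets $\limsup_jE_j$ over all integers $K_0$ is shy.

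Let $\psi$ be admissible and outside this union, and fix $K_0$. For all large
$j$ and all $K_0$-Lipschitz data, $(m^+-m^-)(t)<d_j$ whenever $t\ge t_j$. Since
\[
 t_j=j^{3k+3}d_j^{-k(n+1+1/\alpha)},
\]
we get $(m^+-m^-)(t)\le Ct^{-\beta}$ for all $t>0$. Thus $m^+$ and $m^-$ have a
common limit $\kappa(g)$, which lies between $m^-(t)$ and $m^+(t)$ for every
$t$. It follows that $\|u(\cdot,t)-u_0-\kappa(g)\|_\infty\le Ct^{-\beta}$.\qed

\section{No rate for the additive constant: a one-dimensional model}\label{sec:example}

We now prove Theorem~\ref{thm:example}. Replacing $\omega(\lambda)$ by
$\max\{\omega(\lambda),\lambda\}$, we assume that $\omega(\lambda)\ge\lambda$.
Let
\[
 h(p)=\max\bigl\{p-1,\ \min\{p+1,0\},\ -p-10\bigr\}.
\]
This function is Lipschitz, coercive and quasiconvex, and it vanishes on
$[-1,1]$. A Hamiltonian with such a flat part was studied in \cite{GMT}. For
$0<|s|\le3/2$, the largest root of $h(p)=s$ is $s+\sgn s$.

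Let $\Sigma$ be the set of $\sigma\in C(\T)$ such that $\sigma(0)=0$,
$\sigma(1/2)=3/4$, all difference quotients on $[0,1/2]$ lie in $[1,2]$, and
$\sigma$ is affine on $[1/2,1]$. It is compact in the uniform norm. We shall
take $H=h(p)+\sigma(x)$ for a suitable $\sigma\in\Sigma$. The critical
solution has a corner that moves with the potential, and the additive
constant detects the fine structure of $\sigma$ at this corner.

\subsection{The critical equation}

Call $F\in C(\T)$ \emph{unimodal}, in this section, if its difference
quotients lie in $[1/4,3]$ on $[0,1/2]$ and in $[-3,-1/4]$ on $[1/2,1]$. Then
$\osc F\le3/2$. If $\sigma\in\Sigma$ and $V\in\mathcal U$, then $\sigma+V$ is
unimodal.

\begin{lemma}\label{lem:model}
Let $F$ be unimodal, and let $c$ be the critical value of $h+F$. Then $F=c$ at
exactly two points, $a\in(0,1/2)$ and $b\in(1/2,1)$, and
\begin{equation}\label{eq:balance}
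 c-\int_\T F\,\dd x+1-2(b-a)=0.
\end{equation}
Every solution $u$ of $h(u')+F=c$ satisfies $u'=c-F+\sgn(c-F)$ almost
everywhere. In particular $|u'|\le5/2$, $u$ is not constant, and it has its
maximum at $a$ and its minimum at $b$. Finally, $a$ and $b$ are Lipschitz
functions of $F$ in the uniform norm.
\end{lemma}

\begin{proof}
Put $p_\gamma=\gamma-F+\sgn(\gamma-F)$. The function
$\gamma\mapsto\int_\T p_\gamma$ is continuous and increasing. It is negative at
$\min F$ and positive at $\max F$. Let $\gamma$ be its zero, let $a,b$ be the
two points where $F=\gamma$, and let $u$ be a primitive of $p_\gamma$.

Away from $a$ and $b$, the function $u$ is a classical solution of
$h(u')+F=\gamma$. At $a$ and $b$ its one-sided derivatives are $\pm1$, and
$h=0$ between these values. Hence $u$ is a viscosity solution and $\gamma=c$.
The identity $\int_\T p_c=0$ is \eqref{eq:balance}.

The derivative of any other solution is almost everywhere a root of
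$h(p)=c-F$, so it is at most $p_c$. Both have mean zero, so they coincide.
The last assertion follows from \eqref{eq:c-monotone} and the lower bound
$1/4$ on the absolute slopes of $F$.
\end{proof}

Write $a(V)$ for the point $a$ associated with $F=\sigma+V$.

\begin{lemma}\label{lem:left}
Let $\sigma\in\Sigma$, $V\in\mathcal U$ and $a=a(V)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $u_\lambda$ converges, then $\sigma$ has a left derivative at $a$.
\item If $V\in C^2(\T)$ and $\|u_\lambda-u\|_\infty=O(\omega(\lambda))$ for
some $u$, then there is $\ell\in[1,2]$ such that, for all large integers $m$,
\begin{equation}\label{eq:taylor}
 |\sigma(a-t)-\sigma(a)+\ell t|\le mt\,\omega(mt)\qquad\text{for }0<t\le1/m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $u_\lambda$ converges uniformly to a solution $u$ of \eqref{e0}.
Let $\mathcal E$ denote any quantity which is $o(\lambda)$ in case (i) and
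$O(\lambda\omega(\lambda))$ in case (ii). Put $F=\sigma+V$. For
$\lambda\le1/10$ the function $F+\lambda u$ is unimodal. Let
$c_\lambda,a_\lambda,b_\lambda$ be its data from Lemma~\ref{lem:model}. By
\eqref{eq:quotient}, $c_\lambda-c=\mathcal E$. Since
$|a_\lambda-a|+|b_\lambda-b|=O(\lambda)$ and $u$ is Lipschitz,
\begin{equation}\label{eq:crossing}
 F(a_\lambda)-F(a)=-\lambda u(a)+\mathcal E,\qquad
 F(b_\lambda)-F(b)=-\lambda u(b)+\mathcal E.
\end{equation}

Near $b$, the function $F$ is as smooth as $V$, and $F'(b)<0$. Hence
$b_\lambda-b=\lambda u(b)/|F'(b)|+\mathcal E$. Subtracting the identities
\eqref{eq:balance} for $F+\lambda u$ and for $F$, we find
\[
 a_\lambda-a=-\lambda\tau+\mathcal E,\qquad
 \tau:=-\frac12\int_\T u\,\dd x-\frac{u(b)}{|F'(b)|}.
\]
As $F$ is Lipschitz, the first identity in \eqref{eq:crossing} becomes
\begin{equation}\label{eq:left}
 F(a-\lambda\tau)-F(a)=-\lambda u(a)+\mathcal E.
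\end{equation}

We claim that $\tau>0$. Otherwise the left side of \eqref{eq:left} is
nonnegative, so $\max u=u(a)\le0$. Since $u$ is not constant, this gives
$\int_\T u<0$ and $u(b)<0$. Then $\tau>0$ by its definition, a contradiction.
Now put $t=\lambda\tau$ in \eqref{eq:left} and subtract the Taylor expansion
of $V$ at $a$. Both assertions follow.
\end{proof}

\subsection{The choice of $\sigma$}

\begin{lemma}\label{lem:sigma}
There is $\sigma\in\Sigma$ with the following two properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The points at which $\sigma$ has no left derivative contain a dense
$G_\delta$ subset of $(0,1/2)$.
\item Inequality \eqref{eq:taylor} holds for no integer $m\ge2$, point
$a\in[1/m,1/2]$ and slope $\ell\in[1,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Baire's theorem in $\Sigma$. Let $\Sigma_m$ be the set of $\sigma$
satisfying \eqref{eq:taylor} for some $a\in[1/m,1/2]$ and $\ell\in[1,2]$. It is
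closed by compactness. For an open interval $J\subset(0,1/2)$ with rational
endpoints, let $\Omega_J$ be the set of $\sigma$ having, on $J$, one difference
quotient larger than $5/3$ and one smaller than $4/3$. This set is open.

Let $\sigma\in\Sigma$. After a small convex combination with the element of
$\Sigma$ that is affine on $[0,1/2]$, we may assume that its difference
quotients on $[0,1/2]$ lie in $[1+\eta,2-\eta]$ for some $\eta>0$. Divide
$[0,1/2]$ into cells of length $\delta$. On each cell, replace $\sigma$ by the
function with the same endpoint values whose slope is first $1$ and then $2$.
Both pieces have length at least $\eta\delta$. The resulting
$\sigma_\delta\in\Sigma$ tends to $\sigma$ as $\delta\to0$, and belongs to
$\Omega_J$ for small $\delta$.

Suppose that $\sigma_\delta\in\Sigma_m$ with $2\delta\le1/m$, and let $a$ be as
in \eqref{eq:taylor}. The interval $[a-2\delta,a]$ contains a whole cell. At the
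corner $z$ inside this cell,
\[
 \eta\delta=\sigma_\delta(z+\eta\delta)-2\sigma_\delta(z)+\sigma_\delta(z-\eta\delta)
 \le8m\delta\,\omega(2m\delta),
\]
which is false for small $\delta$. Thus every $\Omega_J$ is dense and every
$\Sigma_m$ is nowhere dense.

Choose $\sigma$ in all the $\Omega_J$ and in none of the $\Sigma_m$. Then (ii)
holds. For each $m$, the set of $a\in(0,1/2)$ such that
$(\sigma(a)-\sigma(a-t))/t>5/3$ for some $0<t<\min\{a,1/m\}$ is open and dense.
The same is true with ``$<4/3$'' in place of ``$>5/3$''. On the intersection
of all these sets, $\sigma$ has no left derivative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

Take $\sigma$ from Lemma~\ref{lem:sigma}. Assertion (i) follows from
Lemmas~\ref{lem:left}(ii) and~\ref{lem:sigma}(ii).

For assertion (ii), by Lemmas~\ref{lem:left}(i) and~\ref{lem:sigma}(i), it
suffices to show that $\{V:a(V)\in O\}$ is open and dense in
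$\mathcal U\cap C^k(\T)$ whenever $O$ is open and dense in $(0,1/2)$. Openness
follows from the continuity of $V\mapsto a(V)$.

For density, fix $V$ with associated points $a,b$. Choose $f\in C^\infty(\T)$
with $f(a)=f(b)=0$ and $\int_\T f=1$. Suppose that $a(V+tf)=a$ for some small
$t\ne0$. Since $f(a)=0$, the critical value is unchanged. Since $f(b)=0$, the
point $b$ is unchanged too. This contradicts \eqref{eq:balance}, in which the
integral has changed by $t$. Thus the continuous function $t\mapsto a(V+tf)$
is not constant on any neighborhood of $0$, and so it takes values in $O$ for
arbitrarily small $t$.\qed

\end{document}
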